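\documentclass[preprint,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Proof of reentrance and compact spreading in the absorbing Nagel-Schreckenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I analyze the spread of activity from one stopped vehicle in the absorbing Nagel-Schreckenberg (ANS) traffic model, whose phase diagram has so far been known only from simulations with $v_{max}=5$. Let $p$ be the deceleration probability, $\rho$ the density, and $\gamma=1/\rho-(v_{max}+2)$. For every $v_{max}\geq 3$ and $0<p<1$, I prove that activity survives with positive probability when $\gamma>0$ is small enough, and dies out exponentially when $\gamma$ exceeds a constant times $\min(p^2,1-p)$. The phase diagram is therefore reentrant, and its lower boundary is {\it tangent} to the line $\rho=1/(v_{max}+2)$ at $p=0$. Where survival is proved, the spreading exponents are exactly $\delta=0$, $\eta=1$ and $z=2$, in accord with compact growth. The exponents on the critical line itself are not determined here.
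\end{abstract}

\maketitle

\section{Introduction}

The Nagel-Schreckenberg (NS) automaton describes single-lane traffic through gradual acceleration, collision avoidance, and random braking with probability $p$ \cite{ns}. In the absorbing (ANS) version of Iannini and Dickman \cite{ANS1}, only drivers whose speed equals their headway brake at random. (The same braking rule, with instantaneous acceleration, appears in Ref.~\cite{wang}.) Free flow is then absorbing, and is possible up to the density $1/(v_{max}+2)$.

Simulations with $v_{max}=5$ indicate that activity persists below this density, but only for intermediate $p$ \cite{ANS1}. Dickman \cite{ANS2} mapped this reentrant boundary using spreading simulations. He found exponents that vary along it while nearly satisfying the hyperscaling relation for compact growth \cite{hyp}, and noted a sharp bend in the boundary at small $p$. To my knowledge none of these findings has been derived, and a two-site mean-field approximation misses the reentrant region altogether \cite{ANS2}. A derivation matters because apparent transitions in traffic automata can be long crossovers \cite{levine}. Rigorous results exist for slow-to-start models with speeds 0 and 1 \cite{cfp,fr}. For the stochastic sandpile, to which the ANS model has been compared, an active phase below the largest absorbing density was established only recently \cite{hhrr,cft}.

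Here I prove reentrance for the unmodified ANS model, with the seed used in Ref.~\cite{ANS2}, for all $v_{max}\geq3$. I also bound the width of the active region at both ends of the phase boundary, obtaining a quadratic bound at small $p$, and prove compact growth in the region where survival is established. The results fall short of a theory of the critical line: I neither prove nor disprove that the exponents vary along it.

Section II recalls the model. Section III states and proves the results on the phase boundary and the spreading exponents, and Sec.~IV discusses them.

\section{Model}

Write $V=v_{max}$ and $q=1-p$, with $0<p<1$. I number vehicles in the upstream direction, so that $n$ follows $n-1$. Let $v_n(t)$ be the speed of vehicle $n$ in step $t$, and $d_n(t)$ its headway (the number of empty sites ahead) after that step. In each step all vehicles accelerate by one unit, up to $V$, and then slow to their headway if necessary. Those whose speed is now positive and equal to the headway lose one more unit with probability $p$. Finally all vehicles move. With independent variables $\xi$, equal to 1 with probability $p$ and to 0 otherwise, these rules read
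\begin{align}
v_n(t)&=\max\{0,\min[v_n(t-1)+1,\;V,\;d_n(t-1)-\xi]\},\nonumber\\
d_n(t)&=d_n(t-1)-v_n(t)+v_{n-1}(t).
\label{rule}
\end{align}

A vehicle is active if $v_n<V$ or $v_n=d_n=V$. It contributes $V-v_n$ to the activity in the first case and $p$ in the second. Configurations with all $v_n=V$ and all $d_n>V$ are absorbing. They exist when the mean excess headway
\begin{equation}
\gamma=\frac1\rho-(V+2)
\end{equation}
is nonnegative, as I assume from now on.

\section{Spreading from a localized seed}

On an infinite road, let vehicle 0 start at rest and all others at speed $V$. The headways are as uniform as possible:
\begin{equation}
d_n(0)=V+1+E_n-E_{n-1},\qquad E_n=\lfloor\gamma n+\phi\rfloor,
\label{init}
\end{equation}
with any $\phi\in[0,1)$. Let $P(t)$ be the survival probability, $a(t)$ the mean activity, and $R(t)$ the mean distance, in vehicle index, between the outermost active vehicles. The spreading exponents \cite{torre,ANS2} are defined by $P\sim t^{-\delta}$, $a\sim t^{\eta}$ and $R\sim t^{z/2}$.

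\medskip\noindent{\bf Theorem.} {\it For each $V\geq3$ there is a constant $C_V$, and for each $p\in(0,1)$ a number $\gamma_0(p)>0$, with the following properties.

(i) If $\gamma>C_V\min(p^2,1-p)$, then $P(t)$ decays exponentially.

(ii) If $\gamma\leq\gamma_0(p)$, then $\lim_{t\to\infty}P(t)>0$, and both $a(t)/t$ and $R(t)/t$ lie between positive constants for large $t$.}

\medskip
Reentrance follows. Fix any $p_0$ and any $0<\gamma\leq\gamma_0(p_0)$. At this density the model is absorbing for $p<(\gamma/C_V)^{1/2}$, active at $p_0$, and absorbing again for $p>1-\gamma/C_V$.

The proof uses a space-time picture in which each trajectory is compared with that of the vehicle ahead, shifted by one time step, as in Newell's car-following theory \cite{newell}. Define the {\it delay}
\[
w_n(s)=V-v_n(s+n),
\]
with $w_n(s)=0$ for $s+n\leq0$. I call $w_n$ {\it row} $n$ and $s$ a {\it site}, occupied if $w_n(s)>0$. Row 0 consists of the values $V-1,\dots,1$ at sites $1,\dots,V-1$.

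When $n$ is fixed I write $u_s=w_{n-1}(s)$, $w_s=w_n(s)$ and $m_s=V+1-d_n(s+n-1)$. Equation (\ref{rule}) becomes a scan from left to right:
\begin{equation}
m_s=u_s+h_{s-1},\quad
w_s=\min\{V,\max[0,\;w_{s-1}-1,\;m_s-1+\xi_s]\},\quad
h_s=m_s-w_s .
\label{scan}
\end{equation}
The {\it carry} $h$ starts from $h_{-\infty}=E_{n-1}-E_n$. The lemmas below hold for any nondecreasing integer sequence $E_n$, which I call the {\it inflow}, and any finite initial row with values in $\{0,\dots,V\}$ and $w_{s+1}\geq w_s-1$.

Equation (\ref{scan}) preserves the last inequality, and gives $h_s\leq1$. If $h_{s-1}=1$, then $w_{s-1}\leq u_{s-1}\leq u_s+1$, so that
\begin{equation}
h_{s-1}=1\quad\Longrightarrow\quad w_s=\min(V,u_s+\xi_s).
\label{drop}
\end{equation}
Thus a unit carry, which can arise only at an occupied site of row $n-1$, is deposited at the next site with $\xi_s=1$ and $u_s<V$. It follows that $h_\infty\leq0$, that the leftmost occupied site never moves left, and that an empty row stays empty. The rightmost occupied site $r_n$ obeys
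\begin{equation}
r_n\leq r_{n-1}+V+N_n,
\label{right}
\end{equation}
where $N_n$ is the number of consecutive zeros of $\xi$ following $r_{n-1}$. The $N_n$ are independent geometric variables.

Now set $H_n(s)=E_n+\sum_{s'\leq s}w_n(s')$. Summing Eq.~(\ref{scan}) gives
\begin{equation}
H_n(s)=H_{n-1}(s)-h_s,\qquad m_s=H_{n-1}(s)-H_n(s-1).
\label{height}
\end{equation}
The {\it top} $O_n=H_n(\infty)$ is nondecreasing in $n$, and $D_n=O_n-E_n$ is the total delay of vehicle $n$. I give the units of delay in row $n$ the {\it labels} $E_n+1,\dots,O_n$. Label $j$ sits at $x_n(j)=\min\{s:H_n(s)\geq j\}$, which is $-\infty$ for $j\leq E_n$ and $+\infty$ for $j>O_n$. The inflow removes labels from the bottom, and activity survives if they are created faster at the top.

An {\it overreaction} occurs at site $s$ of row $n$ if $h_{s-1}=1$, $1\leq u_s<V$ and $\xi_s=1$. This is a precise form of the alternation between closing up and braking that Ref.~\cite{ANS1} identified as the source of activity. I define its
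\[
\text{{\it height} } b=w_s\in[2,V],\qquad \text{{\it base} } \beta=H_n(s-1),\qquad \text{{\it reach} } \beta+b(b+1)/2 .
\]
Note that $H_{n-1}(s-1)=\beta+1$. The reach lies between $\beta+3$ and $\beta+W$, where $W=V(V+1)/2$. Since $w_{s+i}\geq b-i$, all labels from $\beta+1$ to the reach are present in row $n$.

\medskip\noindent{\bf Lemma 1.} {\it (a) If $h_s<0$, then either $H_n(s)=E_n$, or there is an overreaction at some $s'<s$, of height $b$, with $w_{s'+i}=\max(b-i,0)$ for $0\leq i\leq s-s'$. In the second case $H_n(s)$ is at most its reach, and $-h_s\leq b-1$.

(b) If $m_s\geq1$ and $\xi=0$ on $(s-V,s]$, then $h_s=1$.}

\smallskip\noindent{\it Proof.} (a) Wherever $h_i<0$ we have $w_i>m_i$, hence $w_i=\max(0,w_{i-1}-1)$. If this holds for all $i\leq s$, then $H_n(s)=E_n$. Otherwise let $s'$ be the last site before $s$ with $h_{s'}\geq0$. Then
\[
w_{s'}-1=w_{s'+1}>u_{s'+1}+h_{s'}\geq u_{s'}-1+h_{s'} .
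\]
As $w_{s'}=u_{s'}+h_{s'-1}-h_{s'}$, this gives $h_{s'-1}>2h_{s'}$. So $h_{s'-1}=1$, $h_{s'}=0$ and $w_{s'}=u_{s'}+1\geq2$, which is an overreaction. On $(s',s]$ the difference $w-u$ is at most 1 at the first $b-1$ sites and at most 0 afterwards, whence $-h_s\leq b-1$.

(b) If $w_s=0$, then $h_s=m_s\geq1$. Otherwise let $i\leq s$ be the last site with $w_i\geq w_{i-1}$. Then $w_i=w_s+s-i$, so $i>s-V$ and $\xi_i=0$. Equation (\ref{scan}) gives $w_i\leq m_i-1$, that is, $h_i=1$. By Eq.~(\ref{drop}) this carry persists through $s$. $\square$

\medskip
Part (a) has two consequences that I use repeatedly.

(R) A label $j>E_n$ can {\it retreat}, $x_n(j)<x_{n-1}(j)$, only through an overreaction of reach at least $j$ to the left of $x_n(j)$. Together with $h\leq1$, this gives $x_{n-1}(j-W)\leq x_n(j)\leq x_{n-1}(j+1)$.

(G) If $D_n>0$ and $O_n>O_{n-1}$, then row $n$ has an overreaction with reach $O_n$ and height greater than $O_n-O_{n-1}$. In particular $O_n-O_{n-1}\leq V-1$.

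\medskip\noindent{\bf Lemma 2.} {\it Let label $j$ be present in rows $n-1$ and $n$, and not retreat. Put $\sigma=x_{n-1}(j)$, $G=x_{n-1}(j+1)-\sigma$ and $X=x_n(j)-\sigma$. Let $N$ be the number of consecutive zeros of $\xi$ starting at $\sigma$. Then

(a) $X\leq\min(N+1,G)$;

(b) $X\geq\min(N,G)$ if $\xi=0$ on $(\sigma-V,\sigma)$;

(c) $X=\min(N,G)$ if $u_{\sigma-1}=u_{\sigma+1}=0$.}

\smallskip\noindent{\it Proof.} The bound $X\leq G$ is in (R). At $s=\sigma+N$ we have $\xi_s=1$, so either $h_s\leq0$, or $u_s=V$ and hence $u_{s+1}\geq1$. In both cases $H_n(s+1)\geq j$, which proves (a).

Since $j$ does not retreat, $m_\sigma\geq1$ by Eq.~(\ref{height}). In case (b), Lemma 1(b) and Eq.~(\ref{drop}) give $h=1$ on $[\sigma,\sigma+N)$, and the claim follows. In case (c) we have $u_\sigma=1$, $h_{\sigma-1}\geq0$ and $w_{\sigma-1}\leq1$. Thus $h_\sigma=1-\xi_\sigma$, and Eq.~(\ref{drop}) completes the proof. $\square$

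\subsection{Phase boundary}

I first prove extinction and survival in terms of $D_n$. Section III\,B translates these statements into physical time. By (G), $D_n$ vanishes after a bounded number of rows when $\gamma>V-1$, so for extinction I may assume $\gamma\leq V-1$.

\subsubsection{Extinction for small $p$}

An overreaction needs two nearby labels, as well as a braking event of probability $p$. The second factor of $p$ in the theorem arises because labels near the top are seldom close together.

Assume $p\leq1/2$; taking $C_V\geq4V$ covers the remaining values. In row $n-1$, with $O=O_{n-1}$, let $G_k=x_{n-1}(O-k+1)-x_{n-1}(O-k)$ for $1\leq k<D_{n-1}$, and $G_k=\infty$ for all other $k\geq0$. Define
\[
\kappa_k=q^{G_k},\qquad S=\sum_{k\geq1}2^{-k}\kappa_k,\qquad F_{n-1}=\sum_{k\geq1}2^{-k}e^{-\mu G_k},
\]
where $\mu=\Lambda p^2$ and $\Lambda=2^{W+2}(V+1)$. Averages below are conditional on row $n-1$.

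Let ${\cal A}_k$ be the event that row $n$ has an overreaction of reach at least $O-k$. Its carry must cross one of the gaps $G_l\geq1$ with $l\leq k+W$ and be deposited at the far end. For a given $l$ this has probability at most $pq^{G_l-1}$, so
\begin{equation}
\Pr({\cal A}_k)\leq2p\sum_{l\leq k+W}\kappa_l .
\label{Ak}
\end{equation}

Outside ${\cal A}_k$, (R) and (G) show that either the new gap $G_k'$ is infinite, or it separates the same two labels, neither of which has retreated. Lemma 2 then gives
\[
G'_k\geq G_k+U'-U\geq0,\qquad U=\min(N+1,G_k),\qquad U'=I\min(N',G_{k-1}).
\]
Here $N$ and $N'$ are the runs of zeros at the lower and upper label, and $I$ indicates that $\xi=0$ on the $V-1$ sites before the upper one. Direct summation yields
\[
\langle U\rangle=\frac{1-\kappa_k}{p},\qquad
\langle U'\rangle=q^V\frac{1-\kappa_{k-1}}{p}\geq\frac{1-\kappa_{k-1}}{p}-V,\qquad
\langle(U'-U)^2\rangle\leq\frac4{p^2}.
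\]
Apply Taylor's formula to $e^{-\mu G}$, whose second derivative is at most $\mu^2$ for $G\geq0$, and use $e^{-\mu G}q^G\geq q^G-\mu/p$. The result, which also holds when $G_k=\infty$, is
\begin{equation}
\langle e^{-\mu G'_k}\rangle-e^{-\mu G_k}\leq\Lambda p(\kappa_{k-1}-\kappa_k)+(\Lambda V+3\Lambda^2)p^2+\Pr({\cal A}_k).
\end{equation}
Summing with weights $2^{-k}$ and using Eq.~(\ref{Ak}),
\[
\langle F_n\rangle-F_{n-1}\leq(2^{W+2}-\Lambda/2)\,pS+(\Lambda V+3\Lambda^2)p^2 .
\]

Let $o_n=O_n-O_{n-1}$ if $D_n>0$, and $o_n=0$ otherwise. By (G), $\langle o_n\rangle\leq(V-1)\Pr({\cal A}_0)\leq2^{W+1}(V-1)pS$. The terms in $S$ cancel by the choice of $\Lambda$, leaving
\begin{equation}
\langle o_n+F_n\rangle-F_{n-1}\leq(\Lambda V+3\Lambda^2)p^2 .
\end{equation}
Now $D_n>0$ requires $\sum_{i\leq n}o_i>\gamma n-1-W$, while $0\leq F_n\leq1$ and $0\leq o_n<V$. By Azuma's inequality, $\Pr(D_n>0)$ decays exponentially when $\gamma>(\Lambda V+3\Lambda^2)p^2$.

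\subsubsection{Extinction for $p$ near unity}

Here zeros of $\xi$ are rare. The probability of an overreaction in a given row need not be small, however, since a carry passes freely through a long stop. I use instead the counting argument familiar from longest increasing subsequences \cite{hammersley}. A {\it chain} is a sequence of distinct points $(n,s)$ with $\xi=0$, nondecreasing in both coordinates.

The {\it level} $Y_n(s)=Vs-H_n(s)$ is nondecreasing in $s$, and $Y_n(s)=Y_{n-1}(s)+h_s$. Put $\theta_n(y)=\min\{s:Y_n(s)\geq y\}$, and say that $y$ {\it advances} in row $n$ if $\theta_n(y)<\theta_{n-1}(y)$. Whenever $h_s=1$, the level $Y_n(s)$ advances. Conversely, if $y$ advances, then $h_s=1$ and $w_s<V$ at $s=\theta_n(y)$, so that
\begin{equation}
\xi=0\ \text{at}\ (n,\theta_n(y)),\qquad\theta_{n-1}(y-1)\leq\theta_n(y).
\label{adv}
\end{equation}

Give each occupied point $(n,s)$ an occupied parent $(n-1,s')$ as follows, and write $y=Y_{n-1}(s')$.
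\begin{enumerate}
\item If $h_s\geq0$ and $u_s\geq1$, take $s'=s$. From parent to child, $H$ does not increase and $Y$ does not decrease.
\item If $h_s\geq0$ and $u_s=0$, a carry was deposited at $s$. Take the last $s'<s$ with $u_{s'}\geq1$. Then $H$ is unchanged, $\xi=0$ on $(s',s)$, and level $y+1$ advances.
\item If $h_s<0$, take the overreaction site $s'>s-V$ of Lemma 1(a). Then $H$ increases by at most $W$, and the level $Y_n(s'-1)\in[y-V+2,y]$ advances.
\end{enumerate}
In cases 2 and 3 the level of the child is at least $y+1$.

Suppose $D_n>0$, and follow parents from $(n,r_n)$ back to row 0. Let $M$ count the steps of types 2 and 3, and let $Z$ count the sites in the intervals $(s',s)$ of type 2. Then
\begin{equation}
\gamma n-1<O_n\leq W(M+1),\qquad r_n\leq V(M+1)+Z.
\label{path}
\end{equation}
These $Z$ sites form a chain in $[1,n]\times[1,r_n]$.

This rectangle also contains a chain of length $k=\lceil M/V\rceil$. To see this, keep every $V$th of the $M$ steps. We obtain levels $y_1<\dots<y_k$ that advance in rows $n_1<\dots<n_k$. Set $n'_k=n_k$, and let $n'_i$ be the last row before $n'_{i+1}$ in which $y_i$ advances. By induction it exists and is at least $n_i$. Since $\theta(y_i)$ cannot decrease between advances, Eq.~(\ref{adv}) gives
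\[
\theta_{n'_i}(y_i)\leq\theta_{n'_{i+1}-1}(y_i)\leq\theta_{n'_{i+1}-1}(y_{i+1}-1)\leq\theta_{n'_{i+1}}(y_{i+1}).
\]
So the points $(n'_i,\theta_{n'_i}(y_i))$ form a chain.

Let $L=\max(Z,k)$. For large $n$, Eq.~(\ref{path}) implies $L\geq\gamma n/(2VW)$ and $r_n\leq2V^2L$. For such $L$, the mean number of chains of length $L$ in $[1,n]\times[1,2V^2L]$ is at most
\begin{equation}
\binom{n+L}{L}\binom{2V^2L+L}{L}q^L\leq\left[e^2\,\frac{3VW}{\gamma}\,(2V^2+1)\,q\right]^L .
\end{equation}
The bracket is below $1/2$ when $\gamma>C_Vq$ with $C_V$ large enough. Summing over $L\geq\gamma n/(2VW)$ shows that $\Pr(D_n>0)$ decays exponentially.

\subsubsection{Survival}

I now show that $O_n$ can grow linearly, at a rate that does not vanish with $\gamma$. The danger is that overreactions recede to lower labels, leaving near the top a dilute gas that creates no delay. Lemmas 3 and 4 show that nearby labels soon produce overreactions. Lemma 5 shows that a thick dilute layer is unlikely. Constants in this part may depend on $V$ and $p$, but not on the configuration or the inflow.

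Call a site with $w_n(s)\geq2$ a {\it stack}, with height $w_n(s)$ and base $H_n(s-1)$. Every overreaction is a stack. A {\it $B$-triple at $J$} means that labels $J-2$, $J-1$ and $J$ are present and lie within distance $B$. A stack of base $\beta$ provides a $1$-triple at $\beta+3$.

\medskip\noindent{\bf Lemma 3.} {\it Suppose row $n$ has a stack of height at least $b\geq2$ and base at least $\beta$, and $E_{n+l}\leq\beta+l(b-1)$ for $1\leq l\leq L$. Let $c_1=pq^{V+W}$. With probability at least $c_1^L$, row $n+L$ has an overreaction of height at least $b$ and base at least $\beta+L(b-1)$.}

\smallskip\noindent{\it Proof.} It suffices to treat $L=1$. Let $s$ be the site of the stack, and $j=H_n(s)\geq\beta+b>E_{n+1}$. Require $\xi=0$ on $(s-V,s]$ and at the sites of labels $j-W,\dots,j-1$. This excludes any overreaction of reach at least $j$ to the left of $s$. So $j$ does not retreat, $m_s\geq1$, and $h_s=1$ by Lemma 1(b). The first site after $s$ with $u<V$ has $u\geq b-1$. Requiring $\xi=1$ there gives an overreaction of height at least $b$ and base at least $j-1$. $\square$

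\medskip
The next lemma uses two published results. First, a random walk with geometric steps can be coupled to a Brownian motion of the same drift and variance so that they differ by at most $C\ln t$ up to time $t$, except with probability $O(t^{-2})$ \cite{kmt}. Second, three independent Brownian motions with equal drifts and variances, started with spacing $x$, avoid each other up to time $t$ with probability $O(x^3t^{-3/2})$ (Theorem 1 of Ref.~\cite{grabiner}, with Brownian scaling).

\medskip\noindent{\bf Lemma 4.} {\it Starting from a $B$-triple at $J$, let $\tau\geq1$ be the number of rows until an overreaction of reach at least $J-3$ occurs or $E_n\geq J-3$. Then $\Pr(\tau>t)\leq C_B\,t^{-5/4}$.}

\smallskip\noindent{\it Proof.} Before $\tau$ the three labels remain present and do not retreat. Call a row exceptional in either of the following cases.

In the first case, one of the three labels has an occupied neighboring site in the preceding row. There is then a site $s$ with $u_s,u_{s+1}\geq1$ and $H_{n-1}(s)\geq J-3$. Require $\xi=0$ on $(s-V,s]$, and $\xi=1$ at the first later site with $u<V$. If $m_s\geq1$, Lemma 1(b) gives an overreaction that ends the wait. If $m_s\leq0$, the label $H_{n-1}(s)$ has retreated or been removed, which also ends it.

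In the second case the neighboring sites are empty, but $N\geq G$ for one of the labels, in the notation of Lemma 2. Take the lowest such label. Unless the wait ends anyway, its carry arrives at the next occupied site. A further, independent value $\xi=1$ then gives an overreaction that ends the wait.

Each exceptional row therefore ends the wait with conditional probability at least $pq^V$. In all other rows each label moves by $N$, by Lemma 2(c), and the three runs use disjoint sites. I extend these displacements to three independent random walks with geometric steps. In the first case I draw fresh steps. In the second I complete each run that reaches length $G$ with an independent geometric variable.

Except with probability $O(t^{-2})$, there are $O(\ln t)$ exceptional rows before $\tau$, and all runs and steps up to row $t$ are $O(\ln t)$. By Lemma 2(a), the labels then stay within $O(\ln^2t)$ of the walks, and hence of three independent Brownian motions. Since the labels remain ordered, $\Pr(\tau>t)=O[(B+\ln^2t)^3t^{-3/2}]$. $\square$

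\medskip\noindent{\bf Lemma 5.} {\it There are constants $C,c>0$, and for each $T\geq1$ a number $B(T)$, with the following property. Suppose row 0 has a stack of base $\beta$, and $E_T\leq\beta-A$, where $A=2WT$. Then for $0\leq k\leq T$, row $T$ has a $B(T)$-triple at some $J\geq\beta-k$ with probability at least $1-Ce^{-ck}-1/T$.}

\smallskip\noindent{\it Proof. Step 1: cutting the row.} Choose a large $g$. Cut row 0 at every gap $x_0(j+1)-x_0(j)\geq g$ with $\beta-A<j\leq\beta$. If there is such a gap with $\beta<j<\beta+A$, discard everything beyond the first one. This leaves pieces $1,\dots,\nu$, from left to right, with the stack in piece $\nu$.

Let each piece evolve by Eq.~(\ref{scan}) on its own line. It uses the true noise from its initial left end up to that of the next piece, and independent noise beyond. Denote the top of piece $i$ by $O^i_n$. Its inflow is $O^{i-1}_n$, with $O^0_n=E_n$. The pieces thus have independent noise, and none influences those on its left.

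By Eq.~(\ref{right}), we can choose $g=g(T)$ so that, with probability at least $1-1/T$, no right end advances by more than $g-2$ in $T$ rows. The pieces then reproduce the true rows, to the left of the discarded part.

Call a piece {\it large} if in row $T$ it holds at least three labels and its top is at least $\beta-k$. By (G), $O^{i-1}_T\leq\beta+VT$ for $i\leq\nu$. So a large piece holds labels $J-2,J-1,J$ with $\beta-k\leq J\leq\beta+VT+3$. By (R), these lie between the initial positions of labels $J-2-WT$ and $J+T$, both in the range $(\beta-A,\beta+A]$. They also lie within distance $g$ of the initial extent of their piece, whose gaps in this range are smaller than $g$. They therefore form a $B$-triple with $B=(2A+1)g$.

It remains to bound by $Ce^{-ck}$ the probability of the event ${\cal B}$ that no piece is large.

{\it Step 2: on ${\cal B}$, many pieces overreact.} Of any two consecutive labels in $[\beta-k,\beta]$, one is the final top $j=O^i_T$ of a nonempty piece $i<\nu$, since otherwise three labels would share a piece.

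This top must have increased at some time. Suppose it did not. If none of $O^{i+1},\dots,O^{\nu-1}$ changes, piece $\nu$ keeps its labels and is large. Otherwise take the last row in which one of them changes, and the smallest $l>i$ whose top changes in that row. Piece $l$ has no inflow in that row or later. By (G) it has an overreaction, and it keeps the resulting three labels. Either alternative contradicts ${\cal B}$.

By (G), piece $i$ therefore has an overreaction of reach $j$.

{\it Step 3: safe overreactions.} Put $Q=VW$. Call an overreaction in piece $i$ and row $n$, with base $\beta'$ and height $b$, {\it safe} if
\begin{equation}
O^{i-1}_{n+l}\leq\beta'+l(b-1)\ \ \text{for }0\leq l\leq T-n,\qquad\text{and}\qquad O^{i-1}_T\leq\beta'+Q.
\label{safe}
\end{equation}
I claim that each final top $j\geq\beta-k+3Q$ from Step 2 yields a safe overreaction with base in $[j-Q,j)$.

Start with the overreaction of reach $j$. The first condition in (\ref{safe}) holds at $l=0$. If it fails later, then in some row $O^{i-1}$ jumps by at least $b$, to a value above $\beta'$. The nearest piece to the left of $i$ that is nonempty in this row exists, because $E_T<\beta'$. It has the same new top, and at least as large a jump. By (G) it has an overreaction of height at least $b+1$ and base between $\beta'-W$ and $j$. Pass to this overreaction and repeat.

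Heights cannot exceed $V$, so the first condition holds after at most $V-2$ replacements. The base is then at least $j-Q$. The second condition also holds, since all pieces to the left of the original one have final tops below $j$.

On ${\cal B}$, this safe overreaction occurs no later than row $T-Q$. Indeed, suppose a piece holds labels $J-2,J-1,J>E_T$. In the next row it either keeps them, or loses one to an overreaction of reach at least $J-2$ in another piece. So the highest three labels sharing a piece descend by at most two per row. An overreaction of base at least $\beta-k+2Q$ in the last $Q$ rows would thus leave a large piece.

{\it Step 4: exposing the pieces from left to right.} Call a piece {\it promising} if it has a safe overreaction of base at least $\beta-k$ by row $T-Q$. On ${\cal B}$, the promising piece obtained from $j$ has its final top in $[j-Q,j+Q+1]$, by the second condition in (\ref{safe}). Each piece thus serves at most $2Q+2$ values of $j$, and there are at least $(k-3Q)/(4Q+4)$ promising pieces.

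Condition on the whole history, up to row $T$, of the pieces to the left of $i$. The inflow of piece $i$ is then a fixed sequence, and the first row in which the piece becomes promising is a stopping time. Lemma 3 applies from that row, by (\ref{safe}). With probability at least $c_1^Q$ it gives an overreaction of base at least $\beta'+Q\geq O^{i-1}_T$, and then piece $i$ is large. Applying this to successive promising pieces,
\[
\Pr({\cal B})\leq(1-c_1^Q)^{(k-3Q)/(4Q+4)}.\qquad\square
\]

\medskip
Because $C$ and $c$ do not depend on $T$, we can wait a long time for a large gain while risking only a bounded mean loss. To make this precise, start from a stack of base $\beta$, and suppose for now that the inflow does not exceed $\beta-A$.

{\it The loss.} Define a restart with horizon $T$ as follows. If the triple of Lemma 5 exists for some $k\leq T$, take the smallest such $k$ and wait for the overreaction of Lemma 4. Its base is at least $\beta-(k+3+W)$. Otherwise apply Lemma 4 $T$ times in succession from row 0, each time to the triple of the latest stack. This ends in row $T$ or later, with a base of at least $\beta-WT$. Call $k+3+W$ or $WT$, respectively, the loss. Its mean is at most
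\[
\sum_{k<T}(Ce^{-ck}+1/T)+3+W+WT(Ce^{-cT}+1/T)\leq C_2,
\]
with $C_2$ an integer independent of $T$.

{\it The gain.} Let $K=2C_2+2$. I claim that for a suitable $T$, an overreaction of base at least $\beta+K$ occurs by row $T$ with probability at least $1/2$.

Fix $k$ with $Ce^{-ck}\leq1/30$, and put $L=K+k+3+W$ and $T_1=\max(k,30)$. Choose $T_{i+1}$ so that, for a $B(T_i)$-triple, $\Pr(\tau>T_{i+1}-T_i-L)\leq1/30$. By Lemmas 4 and 5, each interval $(T_i,T_{i+1}-L]$ contains an overreaction of base at least $\beta+K-L$ with probability at least $9/10$. By Markov's inequality, at least half of the first $M$ intervals do so with probability at least $4/5$.

By Lemma 3, the first such overreaction in an interval leads to the desired one by row $T_{i+1}$ with conditional probability at least $c_1^L$. The total failure probability is at most $1/5+(1-c_1^L)^{M/2}$. This is below $1/2$ for large $M$, so $T=T_{M+1}$ will do.

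{\it Repeated trials.} With this $T$, a trial ends at the first overreaction of base at least $\beta+K$, if one occurs by row $T$, and then scores $K$. Otherwise it ends with the restart, and scores minus the loss. It ends at a stopping time with a new stack, from which the next trial begins. Given the past, the score is bounded and has mean at least $K/2-C_2=1$. By Lemma 4 the duration has a tail $O(t^{-5/4})$, so the durations are dominated by independent, identically distributed variables of finite mean.

Let trial $i\geq0$ begin in row $t_i$. Let $\beta_0$ be a lower bound on the initial base, and $\beta_i$ the sum of $\beta_0$ and the earlier scores. If the inflow condition ever fails, stop, and assign score and duration 1 to all trials not yet begun. By Azuma's inequality and the strong law of large numbers, there is an integer $A'$, independent of $\gamma$, $t_0$ and $\beta_0$, such that with probability at least $1/2$,
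\begin{equation}
\beta_i\geq\beta_0+i/2-A',\qquad t_{i+1}+T\leq t_0+A'(i+1)\qquad\text{for all }i\geq0.
\label{trials}
\end{equation}

Return now to the initial condition (\ref{init}). For $V\geq3$, row 0 has a stack of base 0, and $E_n\leq n$ if $\gamma\leq1$. By Lemma 3, with positive probability we may take $t_0=\beta_0=A+A'+2$.

Put $A''=t_0+A'$ and suppose $\gamma\leq1/(4A'')$. On the event (\ref{trials}), every $n\leq t_{i+1}+T$ satisfies $n\leq A''(i+1)$, so that
\[
E_n\leq(i+1)/4+1\leq\beta_i-A .
\]
Hence the inflow condition never fails. For $t_i\leq n<t_{i+1}$ we have $O_n\geq\beta_i\geq(i+1)/2$. Therefore, with positive probability,
\begin{equation}
D_n>0\quad\text{and}\quad O_n\geq\frac{n}{2A''}\qquad\text{for all }n\geq t_0 .
\label{linear}
\end{equation}

\subsection{Spreading exponents}

By Eq.~(\ref{right}) there is an $\epsilon\in(0,1)$, depending only on $V$ and $p$, with the following property. Except with probability exponentially small in $t$, no vehicle $n\leq n_t\equiv\lfloor\epsilon t\rfloor$ is delayed at time $t$ or later.

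If in addition $D_{n_t}=0$, then no vehicle at all is delayed from time $t$ on. The configuration is then absorbing, because a headway of at most $V$ would lead to a later delay. Thus $P(t)\leq\Pr(D_{n_t}>0)+Ce^{-ct}$. The two extinction bounds now prove part (i) of the theorem.

For part (ii), take $\gamma_0=\epsilon/(4A'')$. Equation (\ref{linear}) gives $\lim P(t)>0$. By Eq.~(\ref{height}),
\[
V+1-d_n(t)=H_{n-1}(t-n+1)-H_n(t-n).
\]
The sum over $n$ telescopes. With probability bounded away from zero,
\begin{equation}
\sum_{n=n_t+1}^{t}[V+1-d_n(t)]=O_{n_t}-E_t\geq\frac{\epsilon t}{4A''}-2 .
\end{equation}
Each term is at most $V+1$, so the number of vehicles with $d_n(t)\leq V$ is at least a constant times $t$. Each of these is slower than $V$ in the next step with probability at least $p$. This gives linear lower bounds on $a(t)$ and $R(t)$. Linear upper bounds hold because only vehicles $0,\dots,t$ can be active at time $t$. The theorem is proved.

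For $\gamma\leq\gamma_0(p)$ we therefore have
\begin{equation}
\delta=0,\qquad\eta=1,\qquad z=2.
\end{equation}
The ratio $a(t)/R(t)$ stays bounded away from zero, and the compact-growth relation $\delta+\eta=z/2$ \cite{hyp} holds exactly.

\section{Summary and discussion}

I have proved that a single stopped vehicle can sustain activity forever in the ANS model at densities strictly below $1/(v_{max}+2)$, for every $v_{max}\geq3$ and $0<p<1$. The range of such densities shrinks to zero at both ends of the interval of $p$. The reentrance observed in Refs.~\cite{ANS1,ANS2} is therefore a property of the infinite system, and is not special to $v_{max}=5$.

Every point at which $P(t)$ decays more slowly than exponentially, and so every critical point, satisfies
\[
\frac1\rho-(v_{max}+2)\leq C_V\min(p^2,1-p).
\]
In particular $\gamma/p\to0$ along the lower boundary as $p\to0$, so the boundary must become tangent to the line $\rho=1/(v_{max}+2)$. This agrees with the bend reported in Ref.~\cite{ANS2}, whose critical points give $\gamma/p\simeq2.9$, $1.25$ and $0.20$ at $p\simeq0.172$, $0.114$ and $0.081$. On the upper branch they give $\gamma/(1-p)\simeq9.6$, $11.3$ and $12.5$ at $p\simeq0.896$, $0.956$ and $0.989$, which suggests that the linear bound has the right order. These comparisons are only qualitative, since my constants $C_V$ and $\gamma_0$ are far from optimal. I have not proved matching lower bounds, or that there is just one threshold density for each $p$.

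The main open problem is the behavior on the critical line. The representation used here reduces survival to that of the total delay $D_n$, which has bounded increments. If at criticality $D_n$ diffused with a drift proportional to $-1/D_n$, its survival exponent would vary with the drift coefficient, as for a random walk in a logarithmic potential \cite{bray}. Surviving jams would still grow as $t^{1/2}$. This is the pattern found in Ref.~\cite{ANS2}, but I offer the $1/D_n$ drift only as a conjecture.

\end{document}
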